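# Skew braces and the Yang–Baxter equation: a proof using the brace axiom once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarnieri and Vendramin proved that every skew brace gives a non-degenerate solution of the Yang–Baxter equation, which is involutive exactly when the first group of the brace is abelian. We prove this with one application of the defining axiom and no preliminary theory of braces. The braid relation reduces to the two ways of reversing three letters. We also give a short self-contained proof of the companion theorem, that the structure group of a non-degenerate solution is its universal skew brace.

## 1. Introduction

A *skew (left) brace* is a set $A$ with two group operations, $ab=a\cdot b$ and $a\circ b$, such that

$$g\circ(ac)=(g\circ a)\,g^{-1}\,(g\circ c)\qquad\text{for all } g,a,c\in A. \tag{B}$$

Here $a^{-1}$ is the inverse in $(A,\cdot)$. We write $\bar a$ for the inverse and $e$ for the identity in $(A,\circ)$. The map $\lambda_a(b)=a^{-1}(a\circ b)$ is a composite of two translations, so it is a bijection of $A$.

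A *solution* on a set $X$ is a bijection $r(a,b)=(\sigma_a(b),\tau_b(a))$ of $X^2$ such that $r_1r_2r_1=r_2r_1r_2$, where $r_1=r\times\mathrm{id}$ and $r_2=\mathrm{id}\times r$. It is *non-degenerate* if all $\sigma_a$ and $\tau_b$ are bijective, and *involutive* if $r^2=\mathrm{id}$. No set is assumed finite.

The main theorem of [GV] is the following.

**Theorem 1** ([GV, Theorem 3.1]). *For every skew brace $A$, the map*

$$r_A(a,b)=\Big(\lambda_a(b),\ \lambda^{-1}_{\lambda_a(b)}\big((a\circ b)^{-1}a(a\circ b)\big)\Big)$$

*is a non-degenerate solution. It is involutive if and only if $(A,\cdot)$ is abelian.*

### Known proofs

The abelian case is due to Rump [R]. In the language of bijective cocycles, the construction goes back to Etingof, Schedler and Soloviev [ESS], Lu, Yan and Zhu [LYZ], and Soloviev [So]. I know of the following routes to Theorem 1.

1. **Braiding operators.** In [GV] one shows that $\lambda$ is an action of $(A,\circ)$ by automorphisms of $(A,\cdot)$, verifies the four axioms of a braiding operator, and invokes [LYZ].

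2. **Coordinates.** One shows that the components of $r_A$ are a left and a right action of $(A,\circ)$, as in Bachiller [Ba, Lemmas 2.3 and 2.4]. This settles the outer coordinates of the braid relation. Invariance of the $\circ$-product settles the middle one, as in [LYZ]. Childs [C] gives a self-contained verification of the Yang–Baxter equation in about four pages.

3. **The guitar map.** Using the action $\lambda$ by automorphisms, one conjugates $r_1,r_2$ to the corresponding maps for the solution $(a,b)\mapsto(b,b^{-1}ab)$. See [LYZ], [So] and [GV, Proposition 3.7].

4. **Ternary operations.** Shibukawa [Sh, §3] uses partial products to reduce a dynamical braid relation to two four-variable identities for a ternary operation, here $xy^{-1}z$. See also [FS]. The identity $\lambda_{a\circ b}=\lambda_a\lambda_b$ then removes the dynamical parameter. One can equivalently use the distributivity of $\circ$ over $xy^{-1}z$ [Br].

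The last two routes need a separate argument for the bijectivity of $\tau_b$, such as the computation in [Ba, Lemma 2.4]. Route 4 combined with that computation is the shortest earlier proof I know.

### What is new

The theorems in this note are known, and the contribution is their proofs.

Each route above first derives further identities from (B). In Section 2 we instead describe $r_A$ by its graph, $a\circ b=ac=c\circ d$, to which (B) applies exactly as written. That single application gives both the braid relation and the bijectivity of $\tau_b$. The other assertions do not need (B).

The proof uses no action or automorphism property of $\lambda$ or $\tau$, no ternary distributive law and no auxiliary solution. It does not even use that the two groups have the same identity.

We keep Shibukawa's idea of recording a triple by its partial products. We parametrize these as $x,xy,xyz$, which are the guitar coordinates. Every intermediate partial product is then a subword of $xyz$, so there are no nested expressions to compare.

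Section 3, which is not needed for Theorem 1, gives a new proof of the converse construction [GV, Theorem 3.9]. Neither proof relies on a cited result.

## 2. Proof of Theorem 1

Write $r=r_A$. By definition, $r(a,b)=(c,d)$ means that $a\circ b=ac$ and $c^{-1}(c\circ d)=(ac)^{-1}a(ac)=c^{-1}ac$. That is,

$$r(a,b)=(c,d)\iff a\circ b=ac=c\circ d. \tag{1}$$

For any $g\in A$, apply the bijection $g\circ(-)$ to these three terms and use (B):

$$r(a,b)=(c,d)\iff g\circ a\circ b=(g\circ a)\,g^{-1}\,(g\circ c)=g\circ c\circ d. \tag{2}$$

**Bijectivity.** Given $(c,d)$, the equations in (1) can be solved uniquely, first for $a$ and then for $b$.

**Involutivity.** If $r(a,b)=(c,d)$, then by (1) we have $r(c,d)=(a,b)$ if and only if $ca=ac$. Every pair $(a,c)$ occurs, since (1) can be solved for $b$ and $d$. So $r^2=\mathrm{id}$ if and only if $(A,\cdot)$ is abelian.

**Non-degeneracy.** The map $\sigma_a=\lambda_a$ is bijective. For $\tau_b$, take $g=\overline{a\circ b}=\overline{c\circ d}$ in (2) to get

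$$e=\bar b\,g^{-1}\,\bar d .$$

For fixed $b$, each step of $a\mapsto g\mapsto\bar d\mapsto d=\tau_b(a)$ is therefore a bijection of $A$.

**The braid relation.** Given a triple in $A^3$, write its three partial $\circ$-products as $x$, $xy$, $xyz$. This defines $x,y,z\in A$. Let $\langle g,u\rangle$ denote the unique triple whose partial $\circ$-products are $g$, $u$, $xyz$:

$$\langle g,u\rangle=\big(g,\ \bar g\circ u,\ \bar u\circ(xyz)\big).$$

The given triple is $\langle x,xy\rangle$. Statement (1), and statement (2) with $u=g\circ a$ and $v=g\circ c$, give

$$r_1\langle a,ac\rangle=\langle c,ac\rangle,\qquad\qquad r_2\langle g,u\rangle=\langle g,v\rangle\quad\text{if } ug^{-1}v=xyz.$$

Since $(xy)y^{-1}(yz)=(xy)x^{-1}(xz)=(xz)z^{-1}(yz)=xyz$, we obtain

$$
\begin{aligned}
\langle x,xy\rangle&\xrightarrow{\ r_1\ }\langle y,xy\rangle\xrightarrow{\ r_2\ }\langle y,yz\rangle\xrightarrow{\ r_1\ }\langle z,yz\rangle,\\
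\langle x,xy\rangle&\xrightarrow{\ r_2\ }\langle x,xz\rangle\xrightarrow{\ r_1\ }\langle z,xz\rangle\xrightarrow{\ r_2\ }\langle z,yz\rangle.
\end{aligned}
$$

Hence $r_1r_2r_1=r_2r_1r_2$. ∎

**Remark.** The six triples correspond to the six orders in which the letters of $xyz$ can be inserted into their places. The two rows are the two ways of reversing that order by three adjacent swaps. Equivalently, they go around a cube whose vertices are the subwords of $xyz$. Viewing the Yang–Baxter equation as a cube is standard; see for example [D].

## 3. The converse construction

The *structure group* of a solution $(X,r)$ is

$$(G,\circ)=\big\langle X \ \big|\ a\circ b=c\circ d\text{ whenever }r(a,b)=(c,d)\big\rangle .$$

Let $\iota\colon X\to G$ be the canonical map, which need not be injective.

**Theorem 2** ([GV, Theorem 3.9], after [LYZ] and [So]). *Let $(X,r)$ be a non-degenerate solution.*

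1. *There is a unique operation $\cdot$ making $(G,\cdot,\circ)$ a skew brace with $r_G(\iota\times\iota)=(\iota\times\iota)r$.*
2. *Let $A$ be a skew brace and let $f\colon X\to A$ satisfy $(f\times f)r=r_A(f\times f)$. There is a unique homomorphism $\phi\colon(G,\circ)\to(A,\circ)$ with $\phi\iota=f$. It also preserves $\cdot$, and $(\phi\times\phi)r_G=r_A(\phi\times\phi)$.*

In [GV] this is deduced from [LYZ], where $r$ is extended to formal inverses, then to words, and then to $G$. Soloviev [So, §§2.1–2.2] presents a second group by generators and relations and constructs a cocycle into it. He inverts the cocycle by a recursion on a free group, followed by a check of the relations.

The proof below needs no extension of $r$, no second presentation and no recursively defined inverse. The second group appears as a regular permutation group on $G$. Reading the second operation from a relabelled Cayley graph is an idea used for involutive solutions in [BEFM]. The walls in Step 1 are borrowed from the theory of cube complexes [Sa].

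### Notation

Call $(a,b,c,d)\in X^4$ a *square* if $r(a,b)=(c,d)$. That $r$ is a non-degenerate bijection says exactly the following.

> Any one of the pairs $(a,b)$, $(c,d)$, $(a,c)$, $(b,d)$ may be prescribed arbitrarily, and it extends to a unique square.

Hence the solution $r^{-1}$ is also non-degenerate, and it has the same structure group. Write $r^{-1}(c,d)=(\sigma'_c(d),\tau'_d(c))$. In a square,

$$c=\sigma_a(b),\qquad d=\tau_b(a),\qquad a=\sigma'_c(d),\qquad b=\tau'_d(c).$$

The first and last coordinates of the braid relation say that $\sigma_a\sigma_b=\sigma_c\sigma_d$ and $\tau_b\tau_a=\tau_d\tau_c$ for every square. So $\sigma$ and $\tau$ extend to actions of $G$ on $X$, with $\sigma_{g\circ h}=\sigma_g\sigma_h$ and $\tau_{g\circ h}=\tau_h\tau_g$. The same holds for $\sigma'$ and $\tau'$.

We omit $\iota$ when an element of $X$ is used as an element of $G$. For $x\in X$ define maps $G\to G$ by

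$$R_x(g)=g\circ\sigma_g^{-1}(x),\qquad L_x(g)=g\circ(\sigma'_g)^{-1}(x).$$

### Step 1. The maps $R_x$ and $L_x$ are permutations

Call $(g,c)\in G\times X$ an *edge*, with source $g$, label $c$ and target $g\circ c$. For each $g\in G$ and each square $(a,b,c,d)$, declare $(g,c)\sim(g\circ a,b)$. A *wall* is a class of the equivalence relation that this generates.

If the first of these two edges has target $h$, the second has target $h\circ d$. Moreover,

$$\sigma_{g\circ a}(b)=\sigma_g(c),\qquad (\tau'_{h\circ d})^{-1}(b)=(\tau'_h)^{-1}(c).$$

So $\sigma_{\text{source}}(\text{label})$ and $(\tau'_{\text{target}})^{-1}(\text{label})$ are constant on each wall. An edge in a given wall is therefore determined by its source, and also by its target.

The set of sources of a wall is closed under right multiplication by any $a\in X$ and by $\bar a$: prescribe $(a,c)$ and $(a,b)$, respectively. The set of targets is closed under right multiplication by any $d\in X$ and by $\bar d$: prescribe $(c,d)$ and $(b,d)$, respectively. Both sets are thus all of $G$.

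Hence, for each wall, the map from source to target is a permutation of $G$. For the wall of $(e,x)$ this permutation is $R_x$. Replacing $r$ by $r^{-1}$ gives the claim for $L_x$.

### Step 2. The second group

Every $R_x$ commutes with every $L_y$. To see this, fix $g$ and take the square with $a=(\sigma'_g)^{-1}(y)$ and $c=\sigma_g^{-1}(x)$. Then

$$R_xL_y(g)=R_x(g\circ a)=g\circ a\circ b=g\circ c\circ d=L_y(g\circ c)=L_yR_x(g).$$

The groups $M=\langle R_x:x\in X\rangle$ and $N=\langle L_x:x\in X\rangle$ are transitive on $G$, because $g\circ a=R_{\sigma_g(a)}(g)=L_{\sigma'_g(a)}(g)$ for all $a\in X$. An element of $N$ that fixes $e$ fixes the whole $M$-orbit of $e$, so it is trivial. Thus each $g\in G$ equals $n_g(e)$ for a unique $n_g\in N$.

Transport the group structure of $N$ to $G$ by setting $g\cdot h=n_gn_h(e)=n_g(h)$. The identity is $e$. Since $n_{\iota(x)}=L_x$, the set $\iota(X)$ generates $(G,\cdot)$. Also $g\cdot x=n_gR_x(e)=R_xn_g(e)=R_x(g)$. So for $g\in G$ and $x\in X$,

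$$g\cdot x=g\circ\sigma_g^{-1}(x),\qquad g\circ x=g\cdot\sigma_g(x). \tag{3}$$

We will use the following test twice. Let $\psi$ be an identity-preserving map from $(G,\cdot)$ to a group, with $\psi(h\cdot x)=\psi(h)\psi(x)$ for all $h\in G$ and $x\in X$. Then $\psi$ is a homomorphism. Indeed, replacing $h$ by $h\cdot x^{-1}$ gives $\psi(h\cdot x^{-1})=\psi(h)\psi(x)^{-1}$, so $\psi$ can be evaluated on any word letter by letter.

### Step 3. The brace axiom

By (3),

$$g\circ(h\cdot x)=g\circ h\circ\sigma_h^{-1}(x)=(g\circ h)\cdot\sigma_g(x)=(g\circ h)\cdot g^{-1}\cdot(g\circ x).$$

By the test, $h\mapsto g^{-1}\cdot(g\circ h)$ is an endomorphism of $(G,\cdot)$. This is (B).

For a square $(a,b,c,d)$, formula (3) and the relations of $G$ give $a\circ b=a\cdot c=c\circ d$. By (1), $r_G(\iota\times\iota)=(\iota\times\iota)r$.

### Step 4. Universality and uniqueness

In any skew brace $A$ the two identities agree, by (B) with $g=e$. Also $\lambda$ is an action of $(A,\circ)$, because

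$$(g\circ h)\,\lambda_{g\circ h}(k)=g\circ\big(h\,\lambda_h(k)\big)=(g\circ h)\,\lambda_g\lambda_h(k).$$

Let $f$ be as in the theorem. By (1), every square satisfies

$$f(a)\circ f(b)=f(a)f(c)=f(c)\circ f(d).$$

Equality of the outer terms shows that $f$ induces a unique $\circ$-homomorphism $\phi$. The first equality says that $f\sigma_g=\lambda_{\phi(g)}f$ for $g\in\iota(X)$. Since $\sigma$ and $\lambda$ are actions, this holds for all $g\in G$. Therefore

$$\phi(g\cdot x)=\phi(g)\circ f\big(\sigma_g^{-1}(x)\big)=\phi(g)\,\lambda_{\phi(g)}\Big(f\big(\sigma_g^{-1}(x)\big)\Big)=\phi(g)f(x).$$

By the test, $\phi$ preserves $\cdot$. By (1), it intertwines $r_G$ and $r_A$. This proves part 2.

Finally, let $*$ be another operation as in part 1. Apply part 2 to $A=(G,*,\circ)$ and $f=\iota$. Then $\phi=\mathrm{id}_G$ is a homomorphism $(G,\cdot)\to(G,*)$, so the two operations coincide. ∎
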